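\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UU}{\mathbf 1}
\newcommand{\ub}{\overline\beta}
\newcommand{\lb}{\underline\beta}

\begin{document}

\title{Long excursions and the minimal oscillation of symmetric Birkhoff sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symmetric Birkhoff sums $\Sigma_Nf=\sum_{|k|\le N}f\circ T^k$ of an invertible, conservative, ergodic transformation preserving an infinite measure. Kosloff proved that, under the natural normalisation, their almost sure upper and lower limits differ by at least $1/5000$, and asked for the smallest possible difference. We show that the answer is $1/2$ among all transformations with a regularly varying return sequence, and that the difference exceeds $0.38$ in general. No mixing is assumed. For arbitrary norming sequences we raise the universal lower bound for the ratio of the two limits from $10002/10001$ to $1.62$, and we construct transformations for which this ratio is smaller than $2$. The proofs examine an orbit from the endpoints of its long excursions out of a set of finite measure.
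\end{abstract}

\subjclass[2020]{37A40, 60F15, 28A80}
\keywords{Infinite ergodic theory; symmetric Birkhoff sums; long excursions; trimmed sums}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a $\sigma$-finite measure space $(X,\mathcal B,\mu)$ with $\mu(X)=\infty$, a conservative ergodic transformation $T$ preserving $\mu$, and an observable $f\ge0$ with $\int f\,\mathrm d\mu=1$. The Birkhoff sums $S_Nf:=\sum_{k=0}^{N-1}f\circ T^k$ have no almost sure order of growth. Indeed, by Aaronson's theorem \cite[Theorem 2.4.2]{aa}, every positive sequence $(d_N)$ satisfies
\begin{equation}\label{eq:aaronson}
\liminf_{N\to\infty}\frac{S_Nf}{d_N}=0\ \text{ a.e.}\qquad\text{or}\qquad\limsup_{N\to\infty}\frac{S_Nf}{d_N}=\infty\ \text{ a.e.}
\end{equation}

Bonanno and Schindler \cite{bs1,bs2} showed that, for a class of systems with a $\psi$-mixing induced map, the only obstruction to convergence is the longest excursion out of a set of finite measure. They separate this excursion from the others by the trimmed strong law of \cite{an}, and they recover an almost sure limit by adding summands to make up for it.

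For invertible $T$ one may instead add summands in the past, and consider the \emph{symmetric Birkhoff sums}
\[
\Sigma_Nf:=\sum_{|k|\le N}f\circ T^k .
\]
Aaronson, Kosloff and Weiss \cite{akw} proved that $\Sigma_Nf/d_N$ can stay away from $0$ and $\infty$ almost surely, but cannot converge to a positive finite limit. Such bounded fluctuations also occur for horocycle flows, see \cite{ms}. When they occur, the natural normalisation is twice the return sequence $a_N(T)$, and the corresponding upper and lower limits are constants $\ub(T)$ and $\lb(T)$. Kosloff \cite{kos} proved that
\[
\ub(T)-\lb(T)\ge\frac1{5000},\qquad \limsup_{N\to\infty}\frac{\Sigma_Nf}{d_N}\ge\frac{10002}{10001}\,\liminf_{N\to\infty}\frac{\Sigma_Nf}{d_N}\quad\text{for every }(d_N).
\]
To our knowledge these are the best bounds available. In \cite[Section 3]{kos} he notes that no example with $\ub-\lb<1/2$ is known, and asks for the minimal value of $\ub-\lb$.

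We prove that the minimal value is $1/2$ when $a_N(T)$ is regularly varying, of any index. We have not been able to remove this assumption: without it we only show that the infimum lies between $0.38$ and $1/2$. For the ratio of the two limits we obtain the universal bound $1.62$. One might expect the ratio to be at least $2$, which would immediately give $\ub-\lb\ge1/2$. We show that for general norming sequences this is false.

As in \cite{bs2}, the long excursions play a central role. At an endpoint of a long excursion, one half of the symmetric sum is missing. A ratio below $2$ therefore requires a surplus of visits next to every long excursion. Our examples have this surplus built in. For the lower bounds we show that the surplus forces long excursions to be frequent at all scales, so frequent that they push the mean of the sums well below their maximum. Since no trimmed strong law is available without mixing, we estimate the trimmed sums of the excursion lengths geometrically. The use of a single typical orbit goes back to \cite{akw}. The limit measures below are a large-scale version of the tangent measures of Preiss \cite{pr}, and we also use Newhouse's notion of thickness, see \cite{pt}.

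Section \ref{sec:setting} contains the definitions and Section \ref{sec:results} the statements. The lower bounds are proved in Section \ref{sec:proofs}, and the examples are treated in Section \ref{sec:examples}.

\section{The setting}\label{sec:setting}

From now on $T$ is invertible, conservative and ergodic, and it preserves the $\sigma$-finite infinite measure $\mu$. Let $E$ be a set with $\mu(E)=1$ and let $d_N\to\infty$. The upper and lower limits of $\Sigma_N\UU_E/d_N$ are $T$-invariant, hence a.e.\ constant. By Hopf's ratio ergodic theorem for $T$ and $T^{-1}$, they do not change if $\UU_E$ is replaced by any $f\ge0$ with integral $1$. We set
\[
K\big(T,(d_N)\big):=\frac{\limsup_{N}\Sigma_N\UU_E/d_N}{\liminf_{N}\Sigma_N\UU_E/d_N}
\]
if both limits are positive and finite, and $K(T,(d_N)):=\infty$ otherwise.

\begin{definition}\label{def:bre}
The transformation $T$ is \emph{boundedly rationally ergodic} if there are a set $E$ with $0<\mu(E)<\infty$ and a constant $C$ such that, for all $N$ and a.e.\ on $E$,
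\[
S_N\UU_E\le C\,a_N(T),\qquad\text{where}\quad a_N(T):=\frac1{\mu(E)^2}\sum_{k=0}^{N-1}\mu(E\cap T^{-k}E).
\]
The \emph{return sequence} $a_N(T)$ is independent of such a set $E$ up to asymptotic equality. For $f\ge0$ with integral $1$ we put
\[
\ub(T):=\limsup_{N\to\infty}\frac{\Sigma_Nf}{2a_N(T)},\qquad\lb(T):=\liminf_{N\to\infty}\frac{\Sigma_Nf}{2a_N(T)}.
\]
\end{definition}

This is the natural class for our problem, since by \cite[Proposition 1]{akw} it contains every $T$ with $K(T,(d_N))<\infty$ for some $(d_N)$. For $E$ as in the definition, any $N$ consecutive points of a typical orbit include at most $Ca_N(T)$ visits to $E$. Hence $\ub(T)<\infty$, and the reverse Fatou lemma gives $\ub(T)\ge1$. Rescaling $\mu$ does not change $\ub$ or $\lb$, so we may take $\mu(E)=1$.

We use the following terminology.
\begin{itemize}
\item A sequence $(d_N)$ is \emph{regularly varying of index $s$} if $d_{\lfloor rN\rfloor}/d_N\to r^s$ for all $r>0$.
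\item We write $B(z,r):=[z-r,z+r]$, and $|\cdot|$ denotes Lebesgue measure.
\item A \emph{gap} of a closed set $S\subset\R$ is a component of $\R\setminus S$. A \emph{bridge} is an interval $I=[u,v]$, $u<v$, such that $u$ is the right endpoint of a gap and $v$ is the left endpoint of a gap. We denote by $g(I)$ the smaller of the lengths of these two gaps.
\end{itemize}

\section{The main results}\label{sec:results}

Our first result concerns Kosloff's question.

\begin{theorem}\label{thm:gap}
Let $T$ be boundedly rationally ergodic. Then $\ub(T)-\lb(T)>0.38$. If in addition $a_N(T)$ is regularly varying, then
\[
\ub(T)-\lb(T)\ge\frac12,
\]
with equality if and only if $\ub(T)=1$ and $\lb(T)=1/2$.
\end{theorem}

The second result allows any norming sequence.

\begin{theorem}\label{thm:ratio}
For every $T$ and every $d_N\to\infty$ we have $K(T,(d_N))>1.62$. If $(d_N)$ is regularly varying of index $s\le1$, then $K(T,(d_N))\ge\max\{2^s,\,1.81\}$.
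\end{theorem}

\subsection{Examples}

The constant $1/2$ is attained by systems with a trimmed strong law. Examples of this kind are due to \cite{akw}, and we include one for completeness.

\begin{proposition}\label{prop:iid}
Let $(\varphi_k)_{k\in\Z}$ be i.i.d.\ positive integers with $\mathbb P(\varphi_0>n)=1/(n+1)$ for $n\ge0$, and let $T$ be the Kakutani tower of height $\varphi_0$ over the shift. Then $T$ is boundedly rationally ergodic, $a_N(T)\sim N/\log N$, $\ub(T)=1$ and $\lb(T)=1/2$.
\end{proposition}

The bound $2^s$ in Theorem \ref{thm:ratio} is sharp up to an exponentially small error as $s\to1$.

\begin{theorem}\label{thm:example}
For every $s<1$ sufficiently close to $1$ there is a transformation $T$ with
\[
K\big(T,(N^s)\big)\le2^s\big(1+8\cdot1.01^{-1/(1-s)}\big)<2 .
\]
\end{theorem}

\begin{remark}
The best universal lower bound for $K$ therefore lies in $(1.62,2)$. We do not determine its value.
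\end{remark}

\section{Proofs of the general results}\label{sec:proofs}

Until Subsection \ref{sub:final} we assume that $K:=K(T,(d_N))<2$. We multiply $(d_N)$ by a constant so that the upper and lower limits of $\Sigma_N\UU_E/d_N$ are $1$ and $1/K$. The visits of $x\in E$ to $E$ are recorded by the measures
\[
\nu_{x,n}:=\frac1{d_n}\sum_{k\in\Z}\UU_E(T^kx)\,\delta_{k/n}.
\]

\begin{lemma}\label{lem:limit}
For a.e.\ $x\in E$ the sequence $(\nu_{x,n})_n$ is vaguely relatively compact. Every limit point $\nu$ is non-atomic, its support $S$ contains $0$, and
\begin{equation}\label{eq:unif}
\nu(B(y,r))\le K\nu(B(z,r))\qquad\text{for }y,z\in S,\ r>0 .
\end{equation}
If $(d_N)$ is regularly varying of index $s$, then moreover
\begin{equation}\label{eq:reg}
r^s/K\le\nu(B(z,r))\le r^s\qquad\text{for }z\in S,\ r>0 .
\end{equation}
At least one limit point satisfies $\nu((-1,0))=0$.
\end{lemma}

\begin{proof}
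By Egorov's theorem there are sets $E_1\subset E_2\subset\dots\subset E$ of positive measure, with $\mu(E_j)\to1$, such that uniformly on each $E_j$
\begin{equation}\label{eq:egorov}
(1/K-o(1))\,d_N\le\Sigma_N\UU_E\le(1+o(1))\,d_N .
\end{equation}
Take $x\in\bigcup_jE_j$ such that $\Sigma_N\UU_{E_j}(x)/\Sigma_N\UU_E(x)\to\mu(E_j)$ for all $j$.

By \eqref{eq:egorov}, a time interval of length $n$ contains at most $(1+o(1))d_n$ visits to $E_1$. Hence $\nu_{x,n}([-R,R])$ is bounded by a constant $C_R$, which gives compactness. The visits to $E\setminus E_j$ contribute at most $C_R(1-\mu(E_j))+o(1)$ to this mass.

Let $\nu_{x,n}\to\nu$ along a subsequence. Then $\nu(B(0,1))\ge1/K$. By the preceding estimate, for $z\in S\cup\{0\}$ and $\varepsilon>0$ there is $j$ such that, for all large $n$ in the subsequence, $T^kx\in E_j$ for some $k$ with $|k/n-z|<\varepsilon$. We apply \eqref{eq:egorov} at these points with $N=\lfloor rn\rfloor$ and let $\varepsilon\to0$. This gives $\nu((y-r,y+r))\le K\nu(B(z,r))$ for $y,z\in S\cup\{0\}$. Approximating $r$ from above, we obtain \eqref{eq:unif}, and in particular $0\in S$. The same argument gives \eqref{eq:reg}.

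Suppose that $\nu$ has an atom. By \eqref{eq:unif} all points of $S$ are then atoms of comparable mass, so $S$ is discrete. Choose $r>0$ with $\nu(B(0,3r))=\nu(\{0\})=:w>0$, and choose $j$ so that $E\setminus E_j$ asymptotically contributes at most $\varepsilon w$ to this mass. Let $k_1\le k_2\le k_3$ be the first, a median and the last visit to $E_j$ in $[-rn,rn]$. Then $N:=\max\{k_2-k_1,k_3-k_2\}\to\infty$, and by symmetry we may assume $N=k_2-k_1$. The window of radius $N$ around $k_2$ contains all these visits, while the window around $k_1$ misses half of them. Thus
\[
\Sigma_N\UU_E(T^{k_2}x)\ge(1-\varepsilon-o(1))\,wd_n,\qquad\Sigma_N\UU_E(T^{k_1}x)\le\Big(\frac{1+\varepsilon}2+o(1)\Big)wd_n .
\]
For small $\varepsilon$ this contradicts \eqref{eq:egorov}, since $K<2$.

Finally, \eqref{eq:aaronson} applied to $T^{-1}$ gives $\liminf_n\nu_{x,n}((-1,0))=0$ for a.e.\ $x$.
\end{proof}

The gaps of $S$ are the rescaled long excursions. The last assertion of the lemma provides one of them, which is all we need in order to begin.

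For an interval $I=[u,v]$ with endpoints in $S$, let $a$ be the last point of $S$ not exceeding the midpoint of $I$, and let $b$ be the first point of $S$ not less than the midpoint. We call $a\le b$ the \emph{splitting points} of $I$. They satisfy
\begin{equation}\label{eq:split}
\nu(I)=\nu([u,a])+\nu([b,v]),\qquad I\subset B(b,b-u)\cap B(a,v-a).
\end{equation}

\subsection{The bound for arbitrary norming sequences}

\begin{lemma}\label{lem:thick}
If $\nu$ is non-atomic and satisfies \eqref{eq:unif}, then $g(I)\le|I|/\sqrt2$ for every bridge $I$.
\end{lemma}

\begin{proof}
Let $I=[u,v]$ have splitting points $a,b$, and put $\ell:=\min\{a-u,v-b\}$. Suppose that $g(I)\ge\max\{b-u,v-a\}=|I|-\ell$. Then $\nu(B(u,b-u))=\nu([u,a])$ and $\nu(B(v,v-a))=\nu([b,v])$. By \eqref{eq:unif} and \eqref{eq:split}, both masses are at least $\nu(I)/K>\nu(I)/2$, which is impossible. So $g(I)<|I|-\ell$, and the supremum $\Theta$ of $g(I)/|I|$ over all bridges is at most $1$.

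If $a<b$, then $[u,a]$ and $[b,v]$ are bridges, because $S$ has no isolated points. If $b-a>g(I)$, both are longer than $g(I)$, and so $g(I)<|I|/3$. Otherwise $b-a\le\Theta\ell$. Since $\ell+b-a\ge|I|/2$, we then have $\ell\ge|I|/(2+2\Theta)$. The two cases give $\Theta\le1-1/(2+2\Theta)$, that is, $2\Theta^2\le1$.
\end{proof}

\begin{proposition}\label{prop:univ}
We have $K>1.62$.
\end{proposition}

\begin{proof}
Take a limit point $\nu$ with $\nu((-1,0))=0$, put $F(t):=\nu([0,t])$, and fix $t_0\in S\cap(0,1)$. For $0<t\le t_0$ let $t'$ be the first point of $S\cap[t,\infty)$. Then
\[
F(2t)\le\nu(B(t',t'))\le K\nu(B(0,t'))=KF(t).
\]
Iterating and using \eqref{eq:unif}, we find $c>0$ such that
\begin{equation}\label{eq:lowerball}
\nu(B(z,t))\ge c\,t^{\log_2K}\qquad\text{for }z\in S,\ t\le t_0 .
\end{equation}
Hence $\dim_HS\le\log_2K<1$, and in particular $|S|=0$.

Let $I_0$ be the bridge from $0$ to the left endpoint of a longest gap inside $[0,t_0]$. Remove the gaps from $I_0$ in order of decreasing length. When a gap $U$ is removed, each of the two remaining intervals $I$ next to it is a bridge with $g(I)=|U|$. By Newhouse's inequality \cite[Section 4.2]{pt}, if all these intervals have length at least $|U|/\Theta$, then
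\begin{equation}\label{eq:newhouse}
\dim_H(S\cap I_0)\ge\frac{\log2}{\log(2+\Theta)} .
\end{equation}
By Lemma \ref{lem:thick} we may take $\Theta=1/\sqrt2$. So $\log_2K>0.696$, and $2^{0.696}>1.62$.
\end{proof}

\subsection{Trimmed sums of the gap lengths}

In this subsection and the next, $(d_N)$ is regularly varying of index $s$. By \eqref{eq:reg} and \eqref{eq:lowerball},
\begin{equation}\label{eq:index}
0<\dim_H(S\cap I_0)\le s\le\log_2K<1 .
\end{equation}
We set
\[
\eta:=1-s,\qquad\theta:=1-2^{-1/s},\qquad A:=(2\theta)^s,\qquad\gamma:=K^{1/s}-2 .
\]
Since $2\theta=2-2^{-\eta/s}\le1+(\eta/s)\log2$, we have $A\le1+0.7\eta$.

\begin{lemma}\label{lem:geom}
Let $\nu$ satisfy \eqref{eq:reg}.
\begin{itemize}
\item[(i)] Every interval $I$ satisfies $\nu(I)\le(\theta|I|)^s$.
\item[(ii)] Every bridge $I$ satisfies $g(I)\le\theta|I|$.
\item[(iii)] If a bridge of length $\ell$ lies between gaps of lengths $g_1$ and $g_2$, in either order, then $\min\{g_1,\ell+g_2\}\le(1+\gamma)\ell$. If $S$ has a gap, then $\gamma>0$.
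\item[(iv)] For a compact interval $W$, let $V_W(t)$ be the Lebesgue measure of the closed $t$-neighbourhood of $S\cap W$. Then
\[
V_W(t)\ge\frac{2\,t^\eta}{A\,s^s\eta^\eta}\,\nu(W).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $C:=\sup_I\nu(I)/|I|^s$. It suffices to consider $I=[u,v]$ with $u,v\in S$, so $C\le1$. Put $\rho:=\min\{b-u,v-a\}$. By \eqref{eq:split},
\[
\nu(I)\le\min\{\rho^s,\ 2C(|I|-\rho)^s\}.
\]
Hence $C\le\max\{\tau^s,\,2(1-\tau)^sC\}$ for every $\tau\in(\theta,1)$. As $2(1-\tau)^s<1$, we get $C\le\tau^s$.

(ii) With $t:=\min\{g(I),\rho\}$ we have
\[
t^s<2t^s/K\le\nu(B(u,t))+\nu(B(v,t))\le\nu(I)\le\rho^s .
\]
Thus $t=g(I)$, and the claim follows from (i).

(iii) We may assume that $0$ is the right endpoint of the gap of length $g_1$. Let $\lambda$ be the supremum of $\min\{g_1,z\}/y$ over all gaps $(y,z)$ with $y>0$. These gaps accumulate at $0$, since $|S|=0$, and so $\lambda>1$. For such a gap,
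\begin{equation}\label{eq:edge}
\min\{g_1,z\}^s/K\le\nu\big(B(0,\min\{g_1,z\})\big)\le\nu([0,y])\le y^s,
\end{equation}
so $\lambda<\infty$. Only gaps with $y<g_1$ matter for the supremum. For these, the splitting points of $[0,y]$ satisfy $b\le\lambda a$, whence $\min\{b,y-a\}\le\lambda y/(1+\lambda)$. By \eqref{eq:split}, the last term of \eqref{eq:edge} can be replaced by $(\lambda y/(1+\lambda))^s$. Taking the supremum gives $\lambda\le K^{1/s}\lambda/(1+\lambda)$, that is, $\lambda\le1+\gamma$.

(iv) The neighbourhood is a disjoint union of intervals of lengths $\ell_i+2t$, where intervals of lengths $\ell_i$ cover $S\cap W$. By the weighted AM--GM inequality, $\ell_i+2t\ge(\ell_i/s)^s(2t/\eta)^\eta$. By (i), $\sum_i\ell_i^s\ge\theta^{-s}\nu(W)$.
\end{proof}

By (ii) we may take $\Theta=\theta$ in \eqref{eq:newhouse}. With \eqref{eq:index} this gives $1/(1-\theta)\le2+\theta$, and therefore
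\begin{equation}\label{eq:range}
\theta\le\frac{\sqrt5-1}2<0.62,\qquad\eta<0.28 .
\end{equation}

Part (iii) says that only short excursions can occur next to a long one. We combine this with the sum of the gap lengths from which the large terms have been removed.

\begin{lemma}\label{lem:trim}
We have $(1+1/\gamma)^\eta\le s\,(3.62+\gamma)/2$.
\end{lemma}

\begin{proof}
Take $\nu$ and $I_0$ as in the proof of Proposition \ref{prop:univ}. Summing over the lengths $g$ of the gaps inside $I_0$, define
\[
D(r):=\sum_{g<r}g,\qquad\Lambda(r):=\sum_g\min\{g,r\}=V_{I_0}(r/2)-r .
\]
Then $D(r)=\Lambda(r)-r\Lambda'(r)$ for a.e.\ $r$. As $r\to0$, the ratio $\Lambda(r)/r^\eta$ stays between two positive constants. The lower bound is Lemma \ref{lem:geom}(iv). The upper bound holds because, by \eqref{eq:reg}, $S\cap I_0$ is covered by $O(r^{-s})$ balls of radius $r$.

Let $r<g(I_0)$ and $R:=1+1/\gamma$. Removing the gaps of length at least $r$ cuts $I_0$ into bridges of total length $D(r)$. Consider one of them, of length $\ell$, between gaps of lengths $g_1\ge g_2\ge r$. By Lemma \ref{lem:geom}(iii), either $g_1\le(1+\gamma)\ell$ or $r\le\gamma\ell$. In both cases $\min\{g_1,Rr\}\le(1+\gamma)\ell$. Also $g_2\le\theta\ell$. Each removed gap borders two of the bridges, so
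\[
(1+\gamma+\theta)D(r)\ge2\sum_{g\ge r}\min\{g,Rr\}=2\big(\Lambda(Rr)-D(r)\big).
\]
Equivalently, $2\Lambda(Rr)\le(3+\gamma+\theta)\big(\Lambda(r)-r\Lambda'(r)\big)$.

We multiply by $r^{-1-\eta}$ and integrate over $(\varepsilon,g(I_0))$. Let $Y_\varepsilon$ be the integral of $\Lambda(r)r^{-1-\eta}$ over this interval. A change of variable on the left and an integration by parts on the right give
\[
2R^\eta Y_\varepsilon\le(3+\gamma+\theta)(1-\eta)Y_\varepsilon+O(1).
\]
Since $Y_\varepsilon\to\infty$ as $\varepsilon\to0$, the lemma follows from \eqref{eq:range}.
\end{proof}

\subsection{The mean number of visits}

We now show that the mass of a ball is, on average, smaller than the upper bound in \eqref{eq:reg} by a definite amount. Put
\[
J:=\frac1{2+2\eta}+\frac1{2+\eta}-\eta\min\Big\{\frac\eta2,\frac1{10}\Big\},\qquad P:=\frac J{A\,s^s\eta^\eta},\qquad q:=\frac{2^s}{1+s},
\]
and
\[
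\Phi_z(\nu):=\int_0^2\nu(B(z,r))\,\mathrm dr=\int(2-|z-z'|)_+\,\mathrm d\nu(z').
\]

\begin{lemma}\label{lem:energy}
There is a constant $C$ such that, for every $\nu$ satisfying \eqref{eq:reg} and every compact interval $W$,
\[
\int_W\Phi_z(\nu)\,\mathrm d\nu(z)\le\frac{2(K+1-P)}K\,\nu(W)+C .
\]
\end{lemma}

\begin{proof}
Let $h(y):=\nu(B(y,1)\cap W)$ and $t(y):=\operatorname{dist}(y,S\cap W)$. By Fubini's theorem,
\begin{equation}\label{eq:moments}
\int h\,\mathrm dy=2\nu(W),\qquad\int h^2\,\mathrm dy=\int_W\Phi_z(\nu)\,\mathrm d\nu(z)+O(1).
\end{equation}
Put $e_0:=0.7\eta$ and $e(t):=\min\{st,e_0\}$. Suppose that $y$ is at distance more than $1$ from $\partial W$, and that $t=t(y)<1$. Then $B(y,1)$ lies between the balls of radii $1-t$ and $1+t$ around a point of $S$. With Lemma \ref{lem:geom}(i) we get
\[
(1-t)/K\le h(y)\le\min\{(1+t)^s,A\}\le1+e(t).
\]
The concave function $h\mapsto(K+1)h-Kh^2$ takes the values $(1-t)(1+t/K)$ and $(1+e(t))(1-Ke(t))$ at the two extremes. Since $K<2$,
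\begin{equation}\label{eq:pointwise}
(K+1)h(y)-Kh(y)^2\ge1-\psi(t(y)),\qquad\psi(t):=\max\Big\{\frac{t+t^2}2,\ e(t)+2e(t)^2\Big\}.
\end{equation}
On $[0,1]$ the function $\psi$ is non-decreasing from $0$ to $1$. We set $\psi:=1$ beyond $1$, so that \eqref{eq:pointwise} also holds when $t(y)\ge1$.

The points within distance $1$ of $\partial W$ contribute only $O(1)$ to the integrals of both sides of \eqref{eq:pointwise}. By Lemma \ref{lem:geom}(iv),
\[
2(K+1)\nu(W)-K\int h^2\,\mathrm dy+O(1)\ge\int_0^1V_W(t)\,\mathrm d\psi(t)\ge\frac{2\nu(W)}{A\,s^s\eta^\eta}\int_0^1t^\eta\,\mathrm d\psi(t).
\]
In view of \eqref{eq:moments}, it remains to show that the last integral is at least $J$.

The maximum defining $\psi$ is attained by the second term on $[0,2e_0]$, and by the first term on $[2e_0,1]$. A direct integration gives
\[
\kappa:=\int_0^{1}\Big(\psi(t)-\frac{t+t^2}2\Big)\frac{\mathrm dt}t=(e_0+2e_0^2)\log(2s)=0.7\eta\,(1+1.4\eta)\log(2-2\eta).
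\]
From $\log(2-2\eta)\le\log2-\eta$ we get $\kappa\le\eta/2$. The logarithmic derivative of $\kappa$ in $\eta$ is decreasing, and it is positive at $\eta=0.28$, where $\kappa<0.1$. Hence $\kappa\le1/10$ as well. Finally,
\[
\int_0^1t^\eta\,\mathrm d\psi(t)=1-\eta\int_0^1\psi(t)\,t^{\eta-1}\,\mathrm dt\ge1-\frac\eta{2+2\eta}-\frac\eta{4+2\eta}-\eta\kappa\ge J.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:mean}
Let $T$ be boundedly rationally ergodic, with $a_N(T)$ regularly varying of index $s$ and $K=\ub/\lb<2$. Then $\ub\ge Kq/(K+1-P)$.
\end{proposition}

\begin{proof}
Take $E$ as in Definition \ref{def:bre} and $d_N=2\ub\,a_N(T)$. Then $\nu_{x,n}([-R,R])$ is bounded uniformly in $n$ and in a.e.\ $x$. The definition of $a_N(T)$ gives $\int_E\nu_{x,n}(B(0,r))\,\mathrm d\mu\to r^s/\ub$, and so
\begin{equation}\label{eq:mean}
\lim_{n\to\infty}\int_E\Phi_0(\nu_{x,n})\,\mathrm d\mu=2q/\ub .
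\end{equation}

For $L>0$ and $W_y:=[y,y+L]$ we claim that
\begin{equation}\label{eq:transport}
\int_E\Phi_0(\nu_{x,n})\,\mathrm d\mu=\int_E\frac1L\int_{-L}^0\frac1{\nu_{x,n}(W_y)}\int_{W_y}\Phi_z(\nu_{x,n})\,\mathrm d\nu_{x,n}(z)\,\mathrm dy\,\mathrm d\mu .
\end{equation}
For fixed $x$, the integrand on the right has the form $\sum_kp_k(x)\Phi_0(\nu_{T^kx,n})$, with the sum over $k$ such that $T^kx\in E$. Here $Lp_k(x)$ is the integral of $1/(d_n\nu_{x,n}(W_y))$ over those $y$ for which $W_y$ contains both $0$ and $k/n$. Thus $\sum_kp_k(x)=1$ and $p_k(x)=p_{-k}(T^kx)$, and \eqref{eq:transport} follows from the invariance of $\mu$.

For a.e.\ $x$, every limit point $\nu$ of $(\nu_{x,n})$ is non-atomic, satisfies \eqref{eq:reg}, and has $\nu(W_y)\ge\min\{|y|,y+L\}^s/K$. By the reverse Fatou lemma and Lemma \ref{lem:energy}, the upper limit of \eqref{eq:transport} is at most $2(K+1-P)/K+O(L^{-s})$. We let $L\to\infty$ and compare with \eqref{eq:mean}.
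\end{proof}

What is left is an inequality in one variable.

\begin{lemma}\label{lem:num}
We have $K>1.81$ and $(K-1)(2q-1)+P>2$.
\end{lemma}

\begin{proof}
We regard $P$ and $q$ as functions of $\eta\in(0,0.28]$. We have $\log A=s\,\phi(1/s)$ with $\phi(u):=\log(2-2^{1-u})$, and
\[
\phi''(u)=-\frac{(\log2)^2}{4\sinh^2(\frac u2\log2)}\ge-\frac1{u^2}.
\]
Hence $-(\log A)''\le1/s$. Away from $\eta=0.2$ we also have $J''\le1.25$ and $J\ge0.8$, so $(\log J)''<1.6$. Since $(\log(s^s\eta^\eta))''=1/s+1/\eta$, we obtain
\begin{equation}\label{eq:concave}
(\log P)''<1.6-1/\eta<0\qquad\text{on $(0,0.2)$ and on $(0.2,0.28)$.}
\end{equation}
The function $q$ is convex and decreasing.

\emph{The range $\eta\le0.12$.} By \eqref{eq:index}, $K\ge2^s>1.84$. The tangent lines at $\eta=0$ give $2^s-1\ge1-1.39\eta$ and $2q-1\ge1-0.39\eta$, so $(K-1)(2q-1)>1-1.78\eta$. By \eqref{eq:concave}, the function $\log P-\log(1+1.78\eta)$ is concave on this range. It tends to $0$ at $0$, and it is positive at $0.12$, where $P>1.218$. Thus $P\ge1+1.78\eta$, which proves the claim.

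\emph{The range $0.12\le\eta\le0.28$.} The following lower bounds hold for $\eta\in[\eta_0,\eta_1]$.
\[
\begin{array}{c|ccccccccc}
\eta_0&0.12&0.14&0.16&0.18&0.20&0.22&0.24&0.26&0.27\\
\eta_1&0.14&0.16&0.18&0.20&0.22&0.24&0.26&0.27&0.28\\ \hline
\gamma&0.019&0.039&0.068&0.103&0.145&0.194&0.248&0.307&0.340\\
K&1.829&1.819&1.814&1.812&1.813&1.816&1.821&1.840&1.844\\
2q-1&0.951&0.945&0.939&0.934&0.929&0.924&0.919&0.917&0.915\\
P&1.218&1.231&1.240&1.245&1.247&1.249&1.247&1.246&1.244
\end{array}
\]
Indeed, the entry $\gamma_0$ in the row of $\gamma$ satisfies
\[
(1+1/\gamma_0)^{\eta_0}>(1-\eta_0)(3.62+\gamma_0)/2 .
\]
Lemma \ref{lem:trim} then forces $\gamma>\gamma_0$, and so $K>(2+\gamma_0)^{1-\eta_1}$. The bound for $2q-1$ is its value at $\eta_1$. By \eqref{eq:concave}, $P$ is at least the smaller of its values at $\eta_0$ and $\eta_1$. All values are rounded down, and both asserted inequalities hold in every column.
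\end{proof}

\subsection{Proofs of Theorems \ref{thm:gap} and \ref{thm:ratio}}\label{sub:final}

Theorem \ref{thm:ratio} is trivial if $K(T,(d_N))\ge2$. Otherwise it follows from Proposition \ref{prop:univ}, \eqref{eq:index} and Lemma \ref{lem:num}.

For Theorem \ref{thm:gap}, put $K:=\ub/\lb\in(1.62,\infty]$. Since $\ub\ge1$,
\[
\ub-\lb=\ub\,(1-1/K)>1-1/1.62>0.38 .
\]
If $K\ge2$, the same identity gives $\ub-\lb\ge1/2$, with equality exactly when $\ub=1$ and $K=2$. If $K<2$ and $a_N(T)$ is regularly varying, Proposition \ref{prop:mean} gives
\[
\ub-\lb\ge\frac{q(K-1)}{K+1-P}.
\]
The right side exceeds $1/2$, because Lemma \ref{lem:num} says that $2q(K-1)>K+1-P$. \qed

\section{Proofs for the examples}\label{sec:examples}

\subsection{Proof of Proposition \ref{prop:iid}}

By Mori's trimmed strong law \cite{mori}, see also \cite{an}, the sum of the first $k$ terms of an i.i.d.\ sequence with this distribution, minus its largest term, is almost surely asymptotic to $k\log k$. We apply this to $(\varphi_i)_{i\ge0}$, to $(\varphi_{-i})_{i\ge1}$, and to the sequence which interlaces the two. Comparing the three statements, we see that
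\[
\min\Big\{\max_{0\le i<k}\varphi_i,\ \max_{1\le i\le k}\varphi_{-i}\Big\}=o(k\log k).
\]
Hence the $k$-th return to the base $E$ takes time at least $(1-o(1))k\log k$ in both time directions, and at most $(1+o(1))k\log k$ in one of them. It follows that almost surely
\[
S_N\UU_E\le(1+o(1))\frac N{\log N},\qquad(1-o(1))\frac N{\log N}\le\Sigma_N\UU_E\le(2+o(1))\frac N{\log N}.
\]

The largest of $k$ terms is $o(k\log k)$ in probability, so $S_N\UU_E\sim N/\log N$ in probability on $E$. Take a set of positive measure on which the first bound is uniform. By Hopf's theorem and bounded convergence, it satisfies Definition \ref{def:bre} with $a_N(T)\sim N/\log N$. Thus $\ub\le1$ and $\lb\ge1/2$, and Theorem \ref{thm:gap} gives equality in both. \qed

\subsection{Proof of Theorem \ref{thm:example}}

We first construct a measure on $[0,1]$ which has a surplus of mass next to each gap. Let
\[
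\eta:=1-s,\qquad Q:=1.01^{1/\eta},\qquad\varepsilon:=0.97^{1/\eta}.
\]
All terms $o(1)$ refer to $\eta\to0$. Note that $Q\varepsilon=o(1)$.

Let $\omega$ equal $1$ on $[0,0.2]$ and $0.9$ on $[0.3,0.5]$, and be linear in between. With $\hat t:=\min\{t,1-t\}$, let $\nu_0$ be the measure on $[0,1]$ with density
\[
w(t):=s\,\hat t^{-\eta}\,\omega(\hat t).
\]
Its total mass is $m=0.95+o(1)$, and $\nu_0([0,r])=r^s$ for $r\le0.2$.

We have $\nu_0(I)\le|I|^s$ for all intervals $I\subset[0,1]$. If $I$ lies in one half of $[0,1]$, this follows from the subadditivity of $t^s$. If $1/2\in I$, then $\nu_0(I)\le m|I|$, because $w$ decreases towards $1/2$.

Define
\[
L(t):=\Big(\frac m{1.1\,w(t)}\Big)^{1/\eta}=\hat t\,\Big(\frac m{1.1\,s\,\omega(\hat t)}\Big)^{1/\eta}.
\]
This function vanishes at $0$ and $1$. Since $0.95/0.99<0.97$, it is $\varepsilon$-Lipschitz for small $\eta$.

Proceeding outwards from $1/2$, we divide $(0,1)$ into \emph{cells} $C_i$, $i\in\Z$, with
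\[
|C_i|=1.1\,\ell_i,\qquad\nu_0(C_i)=m\,\ell_i^s .
\]
To see that this is possible, note that an interval of length $1.1\ell$ has mass $m\ell\,L(t^*)^{-\eta}$ for one of its points $t^*$. Given an endpoint $t$, the intermediate value theorem therefore provides a suitable $\ell\in(L(t)/2,2L(t))$. Moreover $\ell_i=L(t^*)$ for some $t^*\in C_i$. Hence all cells within distance $O(QL(t))$ of a point $t$ have $\ell_i=(1+o(1))L(t)$.

Let $f_i$ be the increasing affine map of $[0,1]$ onto the \emph{piece} $P_i$, the closed interval of length $\ell_i$ concentric with $C_i$. As $\sum_i\ell_i^s=1$, there is a non-atomic self-similar measure $\nu$ of mass $m$ with $\nu=\sum_i\ell_i^s\,(f_i)_*\nu$. It gives each cell the same mass as $\nu_0$.

\begin{lemma}\label{lem:example}
For small $\eta$, all $z\in\operatorname{supp}\nu$ and all $r\le0.2$,
\[
(1-4/Q)\,r^s\le\nu(B(z,r))\le(1+3/Q)\,(2r)^s .
\]
\end{lemma}

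\begin{proof}
\emph{Upper bound.} We show that $\nu(I)\le(1+3/Q)|I|^s$ for all intervals $I\subset[0,1]$. Let $\ell$ be the larger of the values of $L$ at the endpoints of $I$.

If $|I|\ge Q\ell$, we enlarge $I$ to a union of cells and get $\nu(I)\le(|I|+3\ell)^s$, which suffices. This case covers every interval that contains $0$ or $1$.

For the other cases we may assume that the endpoints of $I$ lie in the support. After finitely many rescalings, we may also assume that $I$ is not contained in a single piece. If $20\ell\le|I|<Q\ell$, counting cells gives
\[
\nu(I)\le(m+o(1))\Big(\frac{|I|}{1.1\ell}+2\Big)\ell^s\le0.96\,|I|\,\ell^{-\eta}\le0.96\,Q^\eta|I|^s<|I|^s .
\]
If $|I|<20\ell$, then $I$ contains a gap between two pieces, of length $(0.1+o(1))\ell\ge|I|/250$. Also $I$ meets at most $21$ pieces, each in an initial or a final segment. By the first case and by concavity,
\[
\nu(I)\le(1+3/Q)\sum_i|I\cap P_i|^s\le(1+3/Q)\,21^\eta\,(1-1/250)^s\,|I|^s<|I|^s .
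\]

\emph{Lower bound.} By continuity we may assume that $z$ lies in a piece of every generation of the construction. After finitely many rescalings, in which the mass outside the current piece is discarded, we have $z\in P_i$ and $0.2\,\ell_i<r\le0.2$. Write $\ell:=\ell_i$. By symmetry we may assume $z\le1/2$.

Suppose that $r\ge Q\ell$. Then $L\le3r/Q$ on $B(z,r)\cap[0,1]$, so $\nu(B(z,r))\ge\nu_0(B(z,r'))$ with $r':=(1-4/Q)r$. If $z\le r'$, the last ball contains $[0,r']$, which has mass $(r')^s$. If $z>r'$, the ball lies in $(0,2z)$, where
\[
w\ge0.9\cdot2^{-\eta}w(z)\ge0.7\,L(z)^{-\eta}\ge0.7\,(r')^{-\eta}.
\]
Its mass is again at least $(r')^s$.

Suppose that $0.2\ell<r<Q\ell$. Up to a factor $1+o(1)$, the pieces fill a part of $B(z,r)$ of length at least $2r/1.1-0.1\ell\ge1.3r$. Each subinterval $I'$ of one of these $O(r/\ell)$ pieces satisfies $\nu(I')\ge0.9\,|I'|\,\ell^{-\eta}-o(\ell^s)$. This holds because $w\ge0.9s$ and all cells have mass $o(1)$. Therefore
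\[
\nu(B(z,r))\ge(1.17-o(1))\,r\,\ell^{-\eta}\ge(1.17-o(1))\,0.2^\eta\,r^s>r^s.\qedhere
\]
\end{proof}

We now fix $\eta$ and pass to a dynamical system. For large $n$, dilate $\nu$ by the factor $n$ and multiply it by $n^s$. The resulting measure $\nu^{(n)}$ satisfies the bounds of Lemma \ref{lem:example} for $r\le n/5$.

For $0\le j\le mn^s/2$ choose $z_j\in\operatorname{supp}\nu^{(n)}$ with $\nu^{(n)}([0,z_j])=2j$. Intervals of length $1$ have mass less than $2$, so the integers $k_j:=\lfloor z_j\rfloor$ are distinct. For all $j$ and $1\le N\le n/5-1$ we obtain
\begin{equation}\label{eq:count}
c_-N^s-C\le\#\{i:|k_i-k_j|\le N\}\le c_+N^s+C,
\end{equation}
where $c_-:=\frac12(1-4/Q)$, $c_+:=2^{s-1}(1+3/Q)$, and $C$ is an absolute constant.

Consider the law of the sequence of differences $(k_{j+i+1}-k_{j+i})_i$, with $j$ chosen uniformly. By \eqref{eq:count}, a difference larger than $N$ is followed by at least $c_-N^s-C-1$ differences not exceeding $N$. These laws are therefore tight. Along a subsequence they converge to a shift-invariant probability measure on $\N^\Z$.

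For each $N$, the condition \eqref{eq:count} involves only finitely many differences. Hence it holds almost surely, for all $N$, under the limit measure, and thus under some ergodic component of it.

Let $T$ be the Kakutani tower over this component whose height is the zeroth coordinate, and let $E$ be its base. Then $T$ is invertible, conservative and ergodic, and
\[
c_-N^s-C\le\Sigma_N\UU_E\le c_+N^s+C\qquad\text{a.e.\ on }E .
\]
Since $s<1$, Birkhoff's theorem shows that the invariant measure is infinite. Finally,
\[
K\big(T,(N^s)\big)\le c_+/c_-\le2^s(1+8/Q),
\]
and this is less than $2$ for small $\eta$, because $1/Q=o(\eta)$. \qed

\begin{thebibliography}{99}

\bibitem{aa} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

\bibitem{akw} J. Aaronson, Z. Kosloff, B. Weiss, \emph{Symmetric Birkhoff sums in infinite ergodic theory}, Ergodic Theory Dynam. Systems 37 (2017); arXiv:1307.7490.

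\bibitem{an} J. Aaronson, H. Nakada, \emph{Trimmed sums for non-negative, mixing stationary processes}, Stochastic Process. Appl. 104 (2003).

\bibitem{bs1} C. Bonanno, T. I. Schindler, \emph{Almost sure asymptotic behaviour of Birkhoff sums for infinite measure-preserving dynamical systems}, arXiv:2104.10458.

\bibitem{bs2} C. Bonanno, T. I. Schindler, \emph{Almost sure limit theorems with applications to non-regular continued fraction algorithms}, arXiv:2304.01132.

\bibitem{kos} Z. Kosloff, \emph{A universal divergence rate for symmetric Birkhoff sums in infinite ergodic theory}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1412.1242.

\bibitem{ms} F. Maucourant, B. Schapira, \emph{Distribution of orbits in $\R^2$ of a finitely generated group of $\mathrm{SL}(2,\R)$}, Amer. J. Math. 136 (2014).

\bibitem{mori} T. Mori, \emph{Stability for sums of i.i.d.\ random variables when extreme terms are excluded}, Z. Wahrsch. Verw. Gebiete 40 (1977).

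\bibitem{pt} J. Palis, F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.

\bibitem{pr} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987).

\end{thebibliography}

\end{document}
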